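\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Lp}{\mathbb{L}_+}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\vw}{\overline{w}_0}
\newcommand{\vr}{\overline{r}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Um}{\mathcal{U}(\mathfrak{u}^-)}

\begin{document}

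\title{Laurent positivity of Wilson lines via highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a marked surface and $G$ a semisimple group of adjoint type.
Ishibashi and Oya proved that, in suitable bases, the Wilson lines
$g_{[c]}\colon\cP_{G,\Sigma}\to G$ have matrix entries that are Laurent
polynomials with non-negative integer coefficients in every Goncharov--Shen
coordinate system. We give a short proof of their theorem. Positivity of a
unipotent element can be tested on highest weight vectors, and the relation
among the three corners of a triangle then carries positivity from each corner
to the next. This replaces the twist-invariant basis, and the localized monoidal
categorification behind it, on which the original proof rests.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

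Let $G$ be a complex semisimple group of adjoint type and $\Sigma$ a marked
surface. Fock and Goncharov \cite{FG} introduced positive coordinates on the
moduli space of framed $G$-local systems on $\Sigma$. Goncharov and Shen
\cite{GS} enlarged this space by placing a \emph{pinning} on each boundary
interval. Their space $\cP_{G,\Sigma}$ can be glued from triangles. It has a
birational coordinate system, the \emph{GS coordinates}, for every
\emph{decorated triangulation}: an ideal triangulation in which each triangle
carries a distinguished corner and a reduced word of the longest Weyl group
element $w_0$.

\subsection{The Wilson lines}
An \emph{arc class} $[c]$ is a non-constant homotopy class of paths that start
and end on boundary intervals. Comparing the pinnings at the two ends gives the
\emph{Wilson line} $g_{[c]}\colon \cP_{G,\Sigma}\to G$ of Ishibashi and Oya. The
purpose of this paper is a short proof of their main theorem and its corollary.

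\begin{introthm}[{\cite[Theorem 1]{IO}}]\label{t:main}
Every finite-dimensional representation $V$ of $G$ has a basis with the following
property. For any marked surface $\Sigma$ with non-empty boundary, any arc class
$[c]$ and any decorated triangulation, the entries of the matrix of $g_{[c]}$ on
$V$ are Laurent polynomials in the GS coordinates with coefficients in
$\Z_{\ge0}$.
\end{introthm}

\begin{introcor}[{\cite[Corollary 2]{IO}}]\label{c:loop}
For any marked surface and any free loop on it, the trace in $V$ of the monodromy
along the loop is a Laurent polynomial with coefficients in $\Z_{\ge0}$ in the GS
coordinates of any decorated triangulation.
\end{introcor}

\subsection{Laurent positivity and its proofs}\leavevmode

\smallskip\noindent\textbf{Earlier work.}
For $PGL_n$ and the standard reduced word, positivity of monodromy goes back to
\cite[Section 9]{FG}. For general $G$, a Wilson line is a product of Wilson lines
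around corners of triangles. At the distinguished corner positivity is visible
from the coordinates. The difficulty lies at the other two corners, which are
related to the first by the twist automorphism of \cite{BFZ,BZ}.

Ishibashi and Oya overcome it by constructing a positive basis of the function
algebra of a triangle that is invariant under rotation. This requires a basis of
functions on the open unipotent cell that is permuted by the twist. They obtain
it from the localization of the monoidal category of modules over quiver Hecke
algebras, in which the twist becomes a duality functor \cite{KKOP}. They also use
a formula for the cube of the twist \cite{KO}, and the categorification of
highest weight modules \cite{KL1,KL2,KK}. Later, Ishibashi, Oya and Shen
\cite{IOS} obtained positivity in all cluster charts for the generalized minors
of simple Wilson lines. We know of no second proof of Theorem~\ref{t:main} in
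full.

\smallskip\noindent\textbf{The argument of this paper.}
Let $L_i\in B^+$ and $R_i\in B^-$ be the Wilson lines around the $i$-th corner of
a triangle, in the two directions. Their definition gives
$L_i=R_{i+1}\vw R_{i+2}$. Apply both sides to the lowest weight vector
$\vw v_\lambda$ of an irreducible representation. The factor $R_{i+2}$ only
rescales it, so
\begin{equation}\label{e:idea}
 L_i\,\vw v_\lambda=(\text{a Laurent monomial})\cdot R_{i+1}v_\lambda .
\end{equation}
If the matrices of $L_i$ are positive, then so are the vectors
$R_{i+1}v_\lambda$. As $\lambda$ varies, the coordinates of these vectors give
all the coefficients of the unipotent part of $R_{i+1}$ in a basis of the
enveloping algebra, and each element of that basis acts by non-negative
matrices. So the matrices of $R_{i+1}$ are positive, and we can continue around
the triangle.

The one substantial result that we import is the existence of such a basis of the
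enveloping algebra (Theorem~\ref{t:basis}). In simply-laced type it is Lusztig's
canonical basis. In general it comes from \cite{KL1,KL2,KK}, which \cite{IO} also
uses. Some input of this kind is unavoidable, because Theorem~\ref{t:main} itself
implies that the divided powers of the Chevalley generators act by non-negative
integer matrices (Remark~\ref{r:necessary}). We need no localized category, no
theorem about the twist, and no basis of functions on the moduli space.
Correspondingly, we do not recover the rotation-invariant basis of \cite{IO}, and
we do not address positivity in arbitrary cluster charts
\cite[Conjecture 3]{IO}.

\smallskip\noindent\textbf{Origin of the ideas.}
The reduction to triangles and the coordinate computation in
Sections~\ref{s:wilson} and~\ref{s:coord} follow \cite{GS,IO}; we prove what we
use. Detecting positivity on highest weight vectors is modelled on Lusztig's
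description of the non-negative flag variety by canonical basis coordinates
\cite[8.17]{Lus94}. Identity \eqref{e:idea} is a form of the known expression of
the twist through matrix coefficients at extremal vectors \cite{BZ,KO}. Our
contribution is to combine these two observations, in Lemmas~\ref{l:test}
and~\ref{l:step}, so that the twist need not preserve any basis.

\subsection*{Organization of the paper}
Sections~\ref{s:config} and~\ref{s:wilson} fix notation and reduce Wilson lines
to corners of triangles. Section~\ref{s:coord} shows that the Cartan parts at all
corners are monomials in the GS coordinates. Section~\ref{s:pos} contains the
positivity argument. Appendix~\ref{s:app} derives Theorem~\ref{t:basis} from the
literature.

\section{Groups, flags and pinnings}\label{s:config}

\subsection{Lie-theoretic notation}
Fix opposite Borel subgroups $B^\pm=HU^\pm$ of $G$. The $H$-component of an
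element of $B^\pm$ is its \emph{Cartan part}. Let $\widetilde G$ be the simply
connected cover of $G$, with maximal torus $\widetilde H$ over $H$. For $s$ in an
index set $S$ we have simple roots $\alpha_s$, coroots $\alpha_s^\vee$,
fundamental weights $\varpi_s$, reflections $r_s$ and Chevalley generators
$e_s,f_s$. Since $G$ is adjoint, the $\alpha_s$ form a basis of the character
lattice $X^*(H)$. Write $h^\mu$ for the value of a character $\mu$ at $h$, and put
\[
 x_s(t)=\exp(te_s),\qquad y_s(t)=\exp(tf_s),\qquad \vr_s=x_s(-1)y_s(1)x_s(-1).
\]
Multiplying matrices in $SL_2$ gives
\begin{equation}\label{e:sl2}
 x_s(-t)=y_s(-t^{-1})\,\alpha_s^\vee(t)\,\vr_s\,y_s(-t^{-1}).
\end{equation}
For a reduced word $(s_1,\dots,s_N)$ of $w_0$, the product
$\vw=\vr_{s_1}\cdots\vr_{s_N}$ is independent of the word. It satisfies
$\vw\vr_{s^*}\vw^{-1}=\vr_s$, where $\alpha_{s^*}=-w_0\alpha_s$. Its square is
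central in $\widetilde G$, so $\vw^2=1$ in $G$.

The transpose $\sT$ is the anti-involution of $G$, and of its enveloping algebra,
that fixes $H$ and exchanges $e_s$ with $f_s$. We have $\vw^\sT=\vw^{-1}$. Hence
\[
 g^*=\vw\,(g^{-1})^\sT\,\vw^{-1}
\]
defines an involutive automorphism of $G$ that commutes with $\sT$, fixes $\vw$
and preserves $U^\pm$ and $H$.

For dominant $\lambda\in X^*(H)$, let $V(\lambda)$ be the irreducible
representation with highest weight vector $v_\lambda$. Let $\Um$ be the
enveloping algebra of the Lie algebra of $U^-$, and put $f_s^{(n)}=f_s^n/n!$. We
use two standard facts.
\begin{itemize}
\item[(V1)] The annihilator of $v_\lambda$ in $\Um$ is the left ideal generated
by the elements $f_s^{\langle\alpha_s^\vee,\lambda\rangle+1}$. In particular, a
given non-zero element of $\Um$ does not kill $v_\lambda$ when $\lambda$ is a
large multiple of the sum of the positive roots.
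\item[(V2)] $\vw v_\lambda=f_{s_1}^{(m_1)}\cdots f_{s_N}^{(m_N)}v_\lambda$, where
$m_k=\langle\alpha_{s_k}^\vee,r_{s_{k+1}}\cdots r_{s_N}\lambda\rangle\geq0$. This
is a lowest weight vector.
\end{itemize}

\subsection{Pinnings}
A \emph{flag} is a point of $G/B^+$. We write $B^+$ for the base point and $B^-$
for $\vw.B^+$. Two flags $g.B^+$ and $g'.B^+$ have \emph{relative position} $w$
if $g^{-1}g'\in B^+wB^+$, and form a \emph{generic} pair if $w=w_0$. A
\emph{decorated flag} is a point of $G/U^+$, with base point $[U^+]$.

A \emph{pinning} over a generic pair of flags is a lift of the first flag to a
decorated flag. The group $G$ acts simply transitively on pinnings, with base
point $p_\std=([U^+],B^-)$. Thus $p=g.p_\std$ lies over $(g.B^+,g.B^-)$. The
\emph{opposite} pinning is $p^*=g\vw.p_\std$.

\section{Wilson lines and their decomposition}\label{s:wilson}

\subsection{The moduli space}
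A marked surface $\Sigma$ is a compact oriented surface with a finite set of
marked points that meets every boundary component. Interior marked points are
\emph{punctures}, and the others cut the boundary into \emph{boundary intervals}.
Paths and loops avoid the marked points. As in \cite{IO}, we assume that $\Sigma$
has ideal triangulations, and we use those without self-folded triangles.

A point of $\cP_{G,\Sigma}$ consists of a $G$-local system on the complement of
the punctures, a flat flag near each marked point, and, on each boundary
interval, a flat pinning over the flags at its initial and terminal points. Given
a triangulation $\Delta$, glue the local systems on its triangles so that, along
each interior edge, the pinning on one side becomes the opposite of the pinning
on the other. This defines a dominant map \cite[Section 2]{GS}
\[
 q_\Delta\colon\prod_{T}\cP_{G,T}\longrightarrow\cP_{G,\Sigma}.
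\]

Let $c$ be a path between boundary intervals, and trivialize the local system
along $c$. If the pinnings at its initial and terminal ends are $g.p_\std$ and
$g'.p_\std$, then the Wilson line is
\[
 g_{[c]}=g^{-1}g'\,\vw .
\]
The constant class is excluded, as it tacitly is in \cite{IO}. It would give
$\vw$, whose trace in the adjoint representation of $PGL_2$ is $-1$.

\subsection{The corners of a triangle}
Number the vertices of a triangle $T$ by $i\in\Z/3$, following the orientation of
the boundary, and let $E_i$ be the side from $i$ to $i+1$. A point of $\cP_{G,T}$
is a $G$-orbit of triples of pinnings $g_i.p_\std$, one on each $E_i$, such that
\[
 B_i:=g_i.B^+=g_{i-1}.B^- .
\]
The two Wilson lines around the vertex $i$ are
\[
 L_i=g_i^{-1}g_{i-1}\vw,\qquad R_i=g_{i-1}^{-1}g_i\vw .
\]
We call these six elements the \emph{corner lines} of $T$.

\begin{lem}\label{l:corner}
We have $L_i\in B^+$, $R_i\in B^-$, and
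\[
 L_i=R_{i+1}\,\vw\,R_{i+2},\qquad R_i^\sT=L_i^* .
\]
\end{lem}

\begin{proof}
The equality $g_i.B^+=g_{i-1}\vw.B^+$ says that $L_i\in B^+$. Since $\vw^2=1$, we
have $R_i=\vw L_i^{-1}\vw$, which gives $R_i\in B^-$ and $R_i^\sT=L_i^*$. Finally,
$R_{i+1}\vw R_{i+2}=g_i^{-1}g_{i+1}\cdot g_{i+1}^{-1}g_{i+2}\vw=L_i$.
\end{proof}

\begin{lem}\label{l:product}
For an arc class $[c]$, the pull-back $q_\Delta^*g_{[c]}$ is a product of corner
lines of triangles of $\Delta$. The pull-back of the monodromy along a
non-contractible loop is conjugate to such a product.
\end{lem}

\begin{proof}
Choose a representative that is transverse to the edges and crosses them as few
times as possible. The edges cut it into $M\geq1$ segments. No segment has both
ends on the same side of its triangle: on an interior edge we could remove two
crossings, and on a boundary interval the class would be constant. So each
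segment goes around a corner.

Trivialize the glued local system along the path. Write $z_{j-1}.p_\std$ for the
pinning on the side where the $j$-th segment enters its triangle, and
$z_j\vw.p_\std$ for the pinning on the side where it leaves. The gluing rule says
that the two definitions of $z_j$ agree for $0<j<M$. The $j$-th segment has
corner line $z_{j-1}^{-1}z_j$, so the product of these is $z_0^{-1}z_M$. For an
arc this is the Wilson line. For a loop it is conjugate to the monodromy
$z_Mz_0^{-1}$.
\end{proof}

\section{Goncharov--Shen coordinates}\label{s:coord}

\subsection{The coordinates}\label{ss:def}
We recall the definition from \cite{GS}, with the conventions of
\cite[Section 4]{IO}. Let $T$ be a triangle with distinguished vertex $1$ and
reduced word $(s_1,\dots,s_N)$. Let $k(s,1)<\dots<k(s,n_s)$ be the positions of
the letter $s$, and put $k(s,0)=0$. There is a unique chain of flags
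\[
 B_2=C_0,\ C_1,\ \dots,\ C_N=B_3
\]
in which $C_k$ and $C_{k-1}$ have relative position $r_{s_k^*}$. The flag $B_1$
has two decorations, $A=g_1.[U^+]$ and $A'=g_3\vw.[U^+]$.

Let $\chi_s\colon U^+\to\C$ be the additive character with
$\chi_s(x_{s'}(t))=\delta_{s,s'}t$. Define a $G$-invariant function $W_s$ by
$W_s([U^+],B^-,u.B^-)=\chi_s(u)$ for $u\in U^+$, and abbreviate
$W_{s,i}(A)=W_s(A,C_{k(s,i-1)},C_{k(s,i)})$. The first family of coordinates is
\[
 X_{s,0}=W_{s,1}(A),\qquad
 X_{s,i}=\frac{W_{s,i+1}(A)}{W_{s,i}(A)}\quad(0<i<n_s),\qquad
 X_{s,n_s}=\frac1{W_{s,n_s}(A')}.
\]

For the second family, lift the chain to points
$\widetilde C_k\in\widetilde G/U^+$ so that
\begin{itemize}
\item $(\widetilde C_0,\widetilde C_N)$ projects to $(g_2.[U^+],\,g_2\vw.[U^+])$;
\item $(\widetilde C_k,\widetilde C_{k-1})$ is in the $\widetilde G$-orbit of
$([U^+],\vr_{s_k^*}.[U^+])$ for $1\le k\le N$.
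\end{itemize}
Let $\widetilde A$ be a lift of $A$, and let $\Lambda_s$ be the
$\widetilde G$-invariant function with
$\Lambda_s(h.[U^+],\vw.[U^+])=h^{\varpi_s}$. For $s\in S$, let $k$ be the unique
index with $r_{s_N}\cdots r_{s_{k+1}}\alpha_{s_k}=\alpha_s$, and put
\begin{equation}\label{e:Xinf}
 X_{s,-\infty}=
 \frac{\Lambda_{s_k}(\widetilde A,\widetilde C_k)}
      {\Lambda_{s_k}(\widetilde A,\widetilde C_{k-1})}.
\end{equation}
The two families together form a birational coordinate system on $\cP_{G,T}$.

Now take a decorated triangulation of $\Sigma$, and let $\bY$ be the set of all
coordinates of all its triangles. The coordinates $X_{s,0}$, $X_{s,-\infty}$ and
$X_{s,n_s}$ are attached to the sides $E_1$, $E_2$ and $E_3$ respectively. Along
each interior edge, the coordinates attached to its two sides are matched in
pairs, by a rule that plays no role here. The GS coordinates $\bX$ are the
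birational coordinates on $\cP_{G,\Sigma}$ whose pull-backs under $q_\Delta$ are
the products of the matched pairs and the unmatched members of $\bY$.

\subsection{The corner lines in coordinates}
A \emph{monomial} will mean a Laurent monomial with coefficient $1$. An
$H$-valued function $h$ is \emph{monomial} if $h^{\alpha_s}$ is a monomial for
every $s$. Then $h^\mu$ is a monomial for every $\mu\in X^*(H)$. Such functions
form a group that is stable under the Weyl group and under $*$.

\begin{lem}\label{l:monomial}
In the coordinates of a triangle,
\[
 L_1=x_{s_1}(t_1)\cdots x_{s_N}(t_N)\,a
\]
with monomials $t_1,\dots,t_N$ and monomial $a\in H$. The Cartan parts of
$R_1,R_2,R_3$ are monomial.
\end{lem}

\begin{proof}
Normalize $g_1=1$ and write $L_1=g_3\vw=ua$ with $u\in U^+$ and $a\in H$. Then
$A=[U^+]$, $A'=a.[U^+]$, $B_2=B^-$ and $B_3=u.B^-$. It suffices to treat a generic
configuration, for which $u=x_{s_1}(t_1)\cdots x_{s_N}(t_N)$ with all $t_k\ne0$.
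Put $u_k=x_{s_1}(t_1)\cdots x_{s_k}(t_k)$. By \eqref{e:sl2}, the flags $u_k.B^-$
have the required relative positions, so $C_k=u_k.B^-$. Hence
$W_{s,i}(A)=t_{k(s,i)}$ and $W_{s,i}(A')=a^{-\alpha_s}t_{k(s,i)}$, which gives
\begin{equation}\label{e:ta}
 t_{k(s,i)}=X_{s,0}\cdots X_{s,i-1},\qquad a^{\alpha_s}=X_{s,0}\cdots X_{s,n_s}.
\end{equation}
This proves the first assertion.

Write $\widetilde C_k=u_kh_k\vw.[U^+]$ with $h_k\in\widetilde H$. After
conjugation by $\vw$, the condition on $(\widetilde C_k,\widetilde C_{k-1})$ reads
$h_k^{-1}x_{s_k}(-t_k)h_{k-1}\in U^-\vr_{s_k}U^-$. By \eqref{e:sl2} and the Bruhat
decomposition, this means $h_k^{-1}\alpha_{s_k}^\vee(t_k)\,r_{s_k}(h_{k-1})=1$, or
equivalently
\begin{equation}\label{e:rec}
 h_{k-1}=\alpha_{s_k}^\vee(t_k)\,r_{s_k}(h_k).
\end{equation}
So $h_k$ is $r_{s_{k+1}}\cdots r_{s_N}(h_N)$ times a product of cocharacters
evaluated at the $t_j$. Taking $\widetilde A=[U^+]$, we have
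$\Lambda_s(\widetilde A,\widetilde C_k)=h_k^{-\varpi_s}$. For the index $k$ in
\eqref{e:Xinf} it follows that
\[
 X_{s,-\infty}=(h_{k-1}h_k^{-1})^{\varpi_{s_k}}=t_k\,h_k^{-\alpha_{s_k}}
 =h_N^{-\alpha_s}\cdot(\text{a monomial in }t_1,\dots,t_N).
\]
Therefore the image of $h_N$ in $H$ is monomial, and by \eqref{e:rec} so is that
of $h_0$.

The condition on $(\widetilde C_0,\widetilde C_N)$ says that, in $G$,
$g_2\in h_0\vw U^+$ and $g_2\vw\in uh_N\vw U^+$. Thus
\[
 R_2=g_2\vw\in h_0U^-,\qquad R_3=g_2^{-1}ua\in U^-h_N^{-1}a .
\]
Finally, $R_1=(L_1^*)^\sT$ has Cartan part $a^*$.
\end{proof}

\section{Positivity of Wilson lines and Wilson loops}\label{s:pos}

\subsection{Positive bases}
The following known result is our only non-elementary tool. It is derived from
\cite{KL1,KL2,KK} in Appendix~\ref{s:app}.

\begin{thm}\label{t:basis}
The algebra $\Um$ has a basis $\bB$ of weight vectors, containing $f_s^{(n)}$ for
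all $s\in S$ and $n\geq0$, such that for every dominant $\lambda$:
\begin{enumerate}
\item the map $b\mapsto bv_\lambda$ is a bijection from
$\{b\in\bB\mid bv_\lambda\neq0\}$ onto a basis $\bB(\lambda)$ of $V(\lambda)$;
\item for every $b\in\bB$, the matrices of $b$ and $b^\sT$ in the basis
$\bB(\lambda)$ have entries in $\Z_{\ge0}$.
\end{enumerate}
\end{thm}

Let $\cK$ be the field of rational functions over $\C$ in finitely many
variables, and $\Lp\subset\cK$ the set of Laurent polynomials with coefficients
in $\Z_{\geq0}$. Call a vector of $V(\lambda)\otimes\cK$ \emph{positive} if its
coordinates in $\bB(\lambda)$ lie in $\Lp$. Call $g\in G(\cK)$ \emph{positive} if
its matrix in $\bB(\lambda)$ has entries in $\Lp$ for every dominant
$\lambda\in X^*(H)$.

Positive elements are closed under multiplication, and they send positive vectors
to positive vectors. Monomial elements of $H(\cK)$ are positive, because
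$\bB(\lambda)$ consists of weight vectors. By Theorem~\ref{t:basis}, the element
$x_s(t)=\sum_n t^n(f_s^{(n)})^\sT$ is positive for any monomial $t$. By
Theorem~\ref{t:basis} and (V2), the vector $\vw v_\lambda$ is positive.

\subsection{Testing positivity on highest weight vectors}

\begin{lem}\label{l:test}
Let $u_-\in U^-(\cK)$. If $u_-v_\lambda$ is positive for every dominant
$\lambda\in X^*(H)$, then $u_-$ and $u_-^\sT$ are positive.
\end{lem}

\begin{proof}
Write $u_-$ as the exponential of an element of the Lie algebra of $U^-(\cK)$, and
expand the exponential series in the basis $\bB$. We obtain coefficients
$c_b\in\cK$, independent of $\lambda$, such that
\[
 u_-=\sum_{b\in\bB}c_b\,b,\qquad u_-^\sT=\sum_{b\in\bB}c_b\,b^\sT
\]
on every $V(\lambda)\otimes\cK$. Only finitely many terms act non-trivially on a
given module. Fix $b$, and use (V1) to choose $\lambda$ with $bv_\lambda\ne0$. By
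Theorem~\ref{t:basis}(1), $c_b$ is a coordinate of $u_-v_\lambda$, so
$c_b\in\Lp$. Now apply Theorem~\ref{t:basis}(2) to the two sums.
\end{proof}

\begin{lem}\label{l:step}
Let $R,R'\in B^-(\cK)$ have monomial Cartan parts. If $R\,\vw R'$ is positive,
then $R$ and $R^\sT$ are positive.
\end{lem}

\begin{proof}
Write $R=u_-d$ with $u_-\in U^-(\cK)$ and $d\in H(\cK)$, and let $d'$ be the
Cartan part of $R'$. The element $R'$ multiplies the lowest weight vector
$\vw v_\lambda$ by $(d')^{w_0\lambda}$. Since $\vw^2=1$,
\[
 (R\,\vw R')\,\vw v_\lambda=(d')^{w_0\lambda}\,Rv_\lambda
 =(d')^{w_0\lambda}d^{\lambda}\;u_-v_\lambda .
\]
The left side is positive and the scalar on the right is a monomial. Hence
$u_-v_\lambda$ is positive for every $\lambda$. By Lemma~\ref{l:test}, $u_-$ and
$u_-^\sT$ are positive, and so are $R=u_-d$ and $R^\sT=d\,u_-^\sT$.
\end{proof}

\subsection{Going around a triangle}

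\begin{prop}\label{p:triangle}
For any distinguished vertex and any reduced word, all six corner lines of a
triangle are positive in its GS coordinates.
\end{prop}

\begin{proof}
By Lemma~\ref{l:monomial}, all the $R_i$ and $R_i^*$ have monomial Cartan parts.
Apply Lemma~\ref{l:step} to the identity $L_i=R_{i+1}\vw R_{i+2}$ of
Lemma~\ref{l:corner}, and to its image $L_i^*=R_{i+1}^*\vw R_{i+2}^*$ under $*$.
Since $R_{i+1}^\sT=L_{i+1}^*$ and $(R_{i+1}^*)^\sT=L_{i+1}$, we obtain
\begin{align*}
 L_i\text{ is positive}&\ \Longrightarrow\
   R_{i+1}\text{ and }L_{i+1}^*\text{ are positive},\\
 L_i^*\text{ is positive}&\ \Longrightarrow\ L_{i+1}\text{ is positive}.
\end{align*}
The element $L_1$ is positive, being a product of positive factors by
Lemma~\ref{l:monomial}. Hence so are $L_2^*$, $L_3$, $L_1^*$ and $L_2$, in this
order. The first implication then gives the positivity of $R_1$, $R_2$ and $R_3$.
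\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:loop}}
Decompose $V$ as a direct sum of modules $V(\lambda)$, and take the union of the
bases $\bB(\lambda)$. This choice depends only on $V$. Fix a decorated
triangulation, and let $\bX$ and $\bY$ be as in Section~\ref{ss:def}.

Let $F$ be a matrix entry of $g_{[c]}$ in this basis, or the trace of the
monodromy along a non-contractible loop. By Lemma~\ref{l:product} and
Proposition~\ref{p:triangle}, we have $q_\Delta^*F\in\Z_{\geq0}[\bY^{\pm1}]$.
Write $F=\Phi(\bX)$ with $\Phi$ a rational function, so that
$q_\Delta^*F=\Phi(q_\Delta^*\bX)$. Set one member of each matched pair in $\bY$
equal to $1$. Then $q_\Delta^*\bX$ becomes the list of the remaining variables,
and $q_\Delta^*F$ stays a Laurent polynomial with coefficients in $\Z_{\geq0}$.
Thus $\Phi$ is such a Laurent polynomial. For a contractible loop the trace is
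the constant $\dim V$. \qed

\begin{rem}\label{r:necessary}
In any basis with the property in Theorem~\ref{t:main}, the elements $e_s^n/n!$
and $f_s^n/n!$ have matrices with entries in $\Z_{\geq0}$. Indeed, take an arc
joining opposite sides of a triangulated quadrilateral, and distinguish the two
corners that it cuts off. Its Wilson line pulls back to the product, in some
order, of
\[
 L_1=x_{s_1}(t_1)\cdots x_{s_N}(t_N)\,a\qquad\text{and}\qquad
 R_1=(a')^*\,y_{s_N^*}(t_N')\cdots y_{s_1^*}(t_1'),
\]
one from each triangle. The substitution \eqref{e:ta} is monomial and invertible,
so the matrix entries of this product are Laurent polynomials in $t,t',a,a'$ with
coefficients in $\Z_{\geq0}$. Now set $a=a'=1$ and take the coefficient of the
monomial $t_k^n$ or $(t_k')^n$.
\end{rem}

\appendix
\section{Positive bases of the enveloping algebra}\label{s:app}

In simply-laced type, the canonical basis at $q=1$ satisfies
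Theorem~\ref{t:basis}. Part (1) is \cite[14.4.11]{Lus93}, and positivity of $b$
follows from \cite[14.4.13]{Lus93}. Positivity of $b^\sT$ then follows from the
symmetries \cite[14.4.3, 21.1.2]{Lus93}. For arbitrary type we use the quiver
Hecke algebras of Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{Rou}. The
deduction below is standard; compare \cite[Section 5.2]{IO}.

\subsection{The cited results}
For $\beta\in\sum_s\Z_{\geq0}\alpha_s$, let $\sR(\beta)$ be the quiver Hecke
algebra over $\C$ for the Cartan datum of $G$. It is graded, and its unit is a
sum of orthogonal idempotents $1_\nu$ indexed by the sequences
$\nu=(\nu_1,\dots,\nu_n)$ in $S$ with $\sum_j\alpha_{\nu_j}=\beta$. Concatenation
gives a map $\sR(\beta)\otimes\sR(\gamma)\to\sR(\beta+\gamma)$, and we write
$1_{\beta,\gamma}$ for the image of the unit. Let $\sR^\lambda(\beta)$ be the
cyclotomic quotient, with $\sR^\lambda(0)=\C$. The cyclotomic relations involve
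only the first position of a sequence, so concatenation descends to
$\sR^\lambda(\beta)\otimes\sR(\gamma)\to\sR^\lambda(\beta+\gamma)$.

By a \emph{projective} we mean a finitely generated graded projective module. Over
these algebras, every projective is uniquely a direct sum of indecomposables, and
the indecomposables are the projective covers of the graded simple modules. Let
$K$ and $K^\lambda$ be the complexified split Grothendieck groups of projectives
over the $\sR(\beta)$ and over the $\sR^\lambda(\beta)$, summed over $\beta$, with
grading shifts acting trivially. Each has a basis given by the indecomposable
projectives up to shift. We use two theorems, specialized at $q=1$.

\begin{itemize}
\item[(KL)] \cite{KL1}, \cite[Theorem 8]{KL2}. Induction along concatenation makes
$K$ an algebra, and there is an anti-isomorphism $\Um\to K$ with
$f_{\nu_n}\cdots f_{\nu_1}\mapsto[\sR(\beta)1_\nu]$. It sends $f_s^{(n)}$ to the
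class of the indecomposable projective over $\sR(n\alpha_s)$. (We have composed
the isomorphism of \cite{KL2} with the anti-involution fixing each $f_s$.)

\item[(KK)] \cite[Theorems 4.5 and 6.2]{KK}. The functors
\[
 \sE_sM=1_{\beta,\alpha_s}M,\qquad
 \sF_sM'=\sR^\lambda(\beta+\alpha_s)1_{\beta,\alpha_s}\otimes_{\sR^\lambda(\beta)}M',
\]
on modules $M$ over $\sR^\lambda(\beta+\alpha_s)$ and $M'$ over
$\sR^\lambda(\beta)$, preserve projectives. There is an isomorphism
$K^\lambda\cong V(\lambda)$ under which they induce $e_s$ and $f_s$, and
$[\sR^\lambda(0)]$ corresponds to $v_\lambda$.
\end{itemize}

\subsection{Proof of Theorem \ref{t:basis}}
Identify $K$ with $\Um$ and $K^\lambda$ with $V(\lambda)$, and let $\bB$ be the
basis of indecomposable projectives. It consists of weight vectors and contains
all $f_s^{(n)}$.

The functor $\sR^\lambda(\beta)\otimes_{\sR(\beta)}-$ sends $\sR(\beta)1_\nu$ to
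$\sF_{\nu_n}\cdots\sF_{\nu_1}\sR^\lambda(0)$. The classes $[\sR(\beta)1_\nu]$ span
$K$, so the induced map $K\to K^\lambda$ is $b\mapsto bv_\lambda$. The functor
sends the projective cover of a simple module to its projective cover over
$\sR^\lambda(\beta)$ if the simple module factors through this quotient, and to
zero otherwise. This proves (1), with $\bB(\lambda)$ the basis of indecomposable
projectives in $K^\lambda$.

For $b,b'\in\bB$, the product $bb'$ is the class of a projective. By (1),
$b(b'v_\lambda)$ is therefore a $\Z_{\geq0}$-combination of $\bB(\lambda)$. This
proves (2) for $b$.

For $b^\sT$, let $P$ and $M$ be projectives over $\sR(\gamma)$ and
$\sR^\lambda(\beta+\gamma)$ respectively, and consider the graded
$\sR^\lambda(\beta)$-module
\[
 \sE_PM=\operatorname{Hom}_{\sR(\gamma)}(P,\,1_{\beta,\gamma}M),
\]
where homomorphisms of all degrees are allowed. If $P=\sR(\gamma)1_\nu$, this is
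$\sE_{\nu_1}\cdots\sE_{\nu_n}M$, which is projective by (KK). Every $P$ is a
summand of a finite sum of shifts of such modules, so $\sE_PM$ is always
projective. Its class is linear in $[P]$, and for
$[P]=f_{\nu_n}\cdots f_{\nu_1}$ it equals $e_{\nu_1}\cdots e_{\nu_n}[M]$. Hence
$[\sE_PM]=[P]^\sT[M]$ for all $P$. On the remaining weight spaces $[P]^\sT$ acts
as zero. So $b^\sT$ sends each element of $\bB(\lambda)$ to the class of a
projective, which is a $\Z_{\geq0}$-combination of $\bB(\lambda)$. \qed

\end{document}
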